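\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,boxed,lined]{algorithm2e}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Pm}{\mathbb{P}_m}
\newcommand{\Pt}{\mathbb{P}_t}
\newcommand{\F}{\mathcal{F}}

\title{DifferenceIV: Optimal Use of Labels for Inference with Machine-Learning-Generated Regressors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A covariate that matters to a social scientist, such as the tone of a review or the quality of a photograph, is often recorded only in unstructured form. The usual remedy is to have human coders label $n_l$ records, fit a supervised learner to them, and let it score the other $n_u$ records. The scores then replace the covariate in a regression. Labels are the expensive input to this workflow. A researcher therefore needs to know how accurate the coefficient can be for a given labeling budget, and what budget makes it as accurate as if all $N=n_l+n_u$ records had been labeled.

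Estimated covariates have long been known to distort inference \citep{pagan}, and several corrections are designed for machine learning predictions \citep{yang18,fong,yang22}. Missing-data methods \citep{rrz} and prediction-powered inference \citep{ppi,kluger} are valid for arbitrary predictors. Recent work studies their efficiency at a fixed labeling fraction \citep{lee} and optimizes their variance at general sample-size ratios \citep{cher}. \citet{battaglia} correct the bias when prediction error shrinks at the rate of sampling error.

Our starting point is the EnsembleIV method of \citet{burtch}. In their theory the covariate is a function $f(V)$ of the features, and the learners are unbiased with mean squared error of order $n_l^{-\gamma}$. Their Theorem 1 and Corollary 2 state that, as $n_l,n_u\to\infty$, the error $\sqrt{n_u}(\widehat\beta-\beta)$ has the same normal limit as least squares on the true covariate. We call this the \textit{oracle limit}. The statement needs a growth condition: Section \ref{sec:bench} gives an example in which it fails once $n_u/n_l^{1+\gamma}\to\infty$. This leaves open when the oracle limit can be reached by any method, and what can be achieved otherwise.

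In this paper, we answer both questions for every bounded convex class of functions $f$, subject to an identification condition. Our estimator, \textit{DifferenceIV}, has three ingredients. First, the ensemble prediction serves only as an instrument. Second, another learner is trained to predict the \textit{outcome}, which is observed on the unlabeled records too. Third, the held-out labels correct this fit and fix its scale. The correction is the difference estimator of survey sampling \citep{cassel}, which also underlies the missing-data methods above, applied to a two-sample IV moment \citep{angrist}. Learning a predictor up to scale from an unlabeled surrogate has a precedent in \citet{chak}.

The resulting theory improves on the EnsembleIV theorem in three ways. First, Theorem \ref{thm:clt} gives the oracle limit without unbiased learners, and gives normal inference outside the oracle range without consistent learners. Second, Theorem \ref{thm:rate} shows that the minimax error for $\beta$ is, up to constants and with no logarithmic loss,
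\[
\frac1{\sqrt N}\Big(1+\frac{\Lambda_N}{n_l}\Big)^{1/2},\qquad \Lambda_N=k_N+N\tau^2 .
\]
Here $k_N$ is the largest number $k$ of points that the class shatters at scale $\sqrt{k/N}$, and $\tau^2$ bounds the variance of the covariate that the features leave unexplained. The setting of \citet{burtch} has $\tau=0$. Third, Theorem \ref{thm:iff} shows that the oracle limit is uniformly attainable \textit{if and only if} $\Lambda_N/n_l\to0$. DifferenceIV attains both bounds. To our knowledge, earlier work gives neither this rate nor a necessary and sufficient labeling budget.

\section{DifferenceIV: Theory and Algorithm}

This section defines the estimator and describes its behavior for arbitrary learners. Table \ref{tab:notation} collects the notation. Proofs are in Appendix \ref{ap}.

\begin{table}[h]
\centering
\caption{Notation}\label{tab:notation}
\begin{tabular}{c|l}
\hline
Symbol & Meaning\\
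\hline
$Y,\ X,\ W,\ V$ & Outcome, scalar covariate, $p\ge0$ controls, and features.\\
$\widehat X$ & Average prediction of an ensemble fitted on $D_{train}$.\\
$R,\ Z$ & Regressors $(X,W')'$ and instruments $(\widehat X,W')'$.\\
$n_{tr},\ n_t$ & Sizes of $D_{train}$ and $D_{test}$, with $n_{tr}+n_t=n_l\le n_u$.\\
$m$ & Size $n_t+n_u$ of the \textit{pool} $D_{test}\cup D_{unlabel}$.\\
$\Pt,\ \Pm$ & Averages over $D_{test}$ and over the pool.\\
$\Var_t,\ \Var_m$ & The corresponding empirical variances.\\
\hline
\end{tabular}
\end{table}

\subsection{The Measurement Error Problem}

The records are i.i.d.\ and satisfy
\begin{equation}\label{eq:model}
Y=X\beta+W'\pi+\varepsilon=R'\theta+\varepsilon .
\end{equation}
We observe $(Y,V,W)$ on every record and $X$ on the labeled ones. In this section we condition on $D_{train}$, so the ensemble is fixed. The distribution and the ensemble may change with the sample sizes.
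\begin{description}
\item[Assumption I:] $E[R\varepsilon]=0$ and $E[\widehat X\varepsilon]=0$.
\item[Assumption II:] $X$, $\widehat X$ and the coordinates of $W$ lie in $[-1,1]$, and $\varepsilon^2$ is uniformly integrable.
\item[Assumption III:] The smallest singular value of $J=E[ZR']$ is bounded away from zero.
\end{description}
Assumption I follows from the two exogeneity assumptions of \citet{burtch}. They bound $X$ but not $\widehat X$; a random forest inherits the bound from its labels. Assumption III is instrument relevance.

\subsection{Outcome Predictions as Control Variates}

List the pool in random order. Let $G_1,\dots,G_m$ be any fitted values computed from $(Y_i,V_i,W_i)_{i\le m}$ and $D_{train}$, without using the test labels or their positions. No sample splitting is needed for this fit. With $\widehat J=\Pt[ZR']$, define
\begin{equation}\label{eq:est}
\widehat\theta=\widehat J^{-1}\big\{\Pt[ZG]+\Pm[Z(Y-G)]\big\},
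\end{equation}
and set $\widehat\theta=0$ if $\widehat J$ is singular. The in-sample errors of the fit are $\delta_i=G_i-R_i'\theta$, and we write $\Delta^2=\Pm[\delta^2]$.

\begin{lemma}\label{lem:id}
If $\widehat J$ is invertible, then $\widehat\theta-\theta=\widehat J^{-1}\{\Pm[Z\varepsilon]+(\Pt-\Pm)[Z\delta]\}$. Given the pool, including its unobserved values of $X$, the vector $(\Pt-\Pm)[Z\delta]$ has mean zero and expected squared length at most $(p+1)\Delta^2/n_t$.
\end{lemma}

The cost of missing labels is thus $\Delta/\sqrt{n_t}$, where $\Delta$ is the error of a learner that has seen $m$ records rather than $n_{tr}$.

\subsection{DifferenceIV Algorithm}

Let $\psi$ and $\widehat\psi$ be the first coordinates of $J^{-1}Z$ and $\widehat J^{-1}Z$. Put
\[
s^2=\frac{E[\psi^2\varepsilon^2]}{m}+\Big(\frac1{n_t}-\frac1m\Big)\Var_m(\psi\delta),\qquad
\widehat s^2=\frac{\Pt[\widehat\psi^2\widehat\varepsilon^2]}{m}+\Big(\frac1{n_t}-\frac1m\Big)\Var_t(\widehat\psi\widehat\delta),
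\]
where $\widehat\varepsilon=Y-R'\widehat\theta$ and $\widehat\delta=G-R'\widehat\theta$.

\begin{algorithm}[h]
\caption{DifferenceIV}
\KwData{$D_{train}$, $D_{test}$, and $D_{unlabel}$}
Fit an ensemble for $X$ on $D_{train}$ and compute $\widehat X$ on the pool\;
Hide the test labels, shuffle the pool, and fit $Y$ on $(V,W)$ to obtain $G$\;
Restore the test labels and compute \eqref{eq:est}\;
\KwOut{The first coordinate $\widehat\beta$ of $\widehat\theta$, with standard error $\widehat s$.}
\end{algorithm}

\begin{theorem}\label{thm:clt}
Let Assumptions I--III hold, and write $Q=E[RR']$. In (b) and (c), let $n_t\to\infty$.
\begin{enumerate}
\item[(a)] There is a constant $C$, depending only on $p$ and the bounds on $E\varepsilon^2$ and $J^{-1}$, such that for all $x>0$,
\[
P\big\{|\widehat\theta-\theta|^2>Cx(1/m+E\Delta^2/n_t)\big\}\le 1/x+C/n_t .
\]
\item[(b)] If $E(\widehat X-X)^2\to0$ and $m\Delta^2/n_t\to_p0$, then
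\[
\sqrt m(\widehat\theta-\theta)=Q^{-1}\sqrt m\,\Pm[R\varepsilon]+o_p(1).
\]
\item[(c)] Suppose that nonrandom $\bar s>0$ satisfy $s/\bar s\to_p1$, $1/m+\Delta^2/n_t=O_p(\bar s^2)$ and $\Pm[\delta^4]=o_p(n_t^3\bar s^4)$. Then $(\widehat\beta-\beta)/\widehat s\rightsquigarrow\mathcal N(0,1)$.
\end{enumerate}
\end{theorem}

Part (b) is the expansion of least squares on a fully labeled pool. Part (c) asks for a stable, nondegenerate variance and a Lyapunov condition. It puts no upper limit on $n_u/n_l$ and allows both learners to be inconsistent.

\section{Optimal Accuracy and Labeling Budgets}\label{sec:opt}

\subsection{Setup}

Let $\F$ be a convex class of measurable functions with values in $[-1,1]$. Convexity suits ensembles, which average their members. For measurability, we assume that each member of $\F$ is a pointwise limit of a sequence from a fixed countable subclass.

Fix $p$, $\sigma>0$, $\kappa>0$ and $\mu_3\ge2\sigma^3$. The model $\mathcal P(\F,\tau)$, for $\tau\in[0,1]$, consists of all distributions that satisfy \eqref{eq:model} and the following conditions:
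\begin{itemize}
\item $E[X\mid V,W]=f(V)$ for some $f\in\F$, and $E(X-f(V))^2\le\tau^2$.
\item $|X|\le1$, $|W|_\infty\le1$ and $|\theta|_\infty\le2$. If $p\ge1$, then $W_1=1$.
\item $E[\varepsilon\mid X,V,W]=0$, $E[\varepsilon^2\mid X,V,W]=\sigma^2$ and $E|\varepsilon|^3\le\mu_3$.
\item The second moment matrix $Q_f$ of $(f(V),W')'$ has all eigenvalues at least $\kappa$.
\end{itemize}
The law of the features is otherwise arbitrary. The EnsembleIV theorem concerns $p=0$ and $\tau=0$.

We need the last condition to hold with some slack somewhere in the model. Put $\omega=\sqrt{32\kappa}$.
\begin{description}
\item[Assumption IV:] Some $f_0\in\F$ satisfies $f_0(v_+)-f_0(v_-)\ge2\omega$ at two points $v_\pm$ if $p\ge1$, or $\inf|f_0|\ge\omega$ if $p=0$. If $\tau>0$, then also $0\in\F$.
\end{description}

The \textit{fat-shattering dimension} $\fat(\F,t)$ of a convex class is the largest $k$ such that the restriction of $\F$ to some $k$ points contains a translate of $[0,t]^k$. Define
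\begin{equation}\label{eq:kN}
k_N=\max\big\{k\ge1:\fat(\F,\sqrt{k/N})\ge k\big\},\qquad \Lambda_N=k_N+N\tau^2,
\end{equation}
with $k_N=0$ if no $k$ qualifies. Boundedness gives $k_N\le4N$.

\subsection{Main Results}

For $\alpha\in(0,1/4]$, the minimax error is
\[
r_\alpha=\inf\Big\{r:\ \text{some estimator }\widetilde\beta\text{ has }\sup_{P\in\mathcal P(\F,\tau)}P(|\widetilde\beta-\beta|>r)\le\alpha\Big\}.
\]

\begin{theorem}\label{thm:rate}
There are $c,C>0$, depending only on $(\alpha,p,\sigma,\kappa)$, with the following property. Under Assumption IV, whenever $n_u\ge n_l\ge C\{1+\fat(\F,c)\}$,
\[
\frac{c}{\sqrt N}\Big(1+\frac{\Lambda_N}{n_l}\Big)^{1/2}\le r_\alpha\le\frac{C}{\sqrt N}\Big(1+\frac{\Lambda_N}{n_l}\Big)^{1/2}.
\]
The lower bound holds for all $n_l\ge1$. The upper bound is attained by DifferenceIV with the learners of Lemmas \ref{lem:G} and \ref{lem:Z}.
\end{theorem}

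The minimum number of labels does not grow with $N$. It only pays for an instrument of fixed accuracy. If $\fat(\F,c)=\infty$, then $k_N\asymp N$, and least squares on the labeled data matches the lower bound. The formula therefore applies to every fixed class once $n_l$ exceeds a constant.

\begin{theorem}\label{thm:iff}
Let $n_l\to\infty$ and $n_l/n_u\to0$. Let $(\F,\tau)$ satisfy Assumption IV; they may change with the sample sizes. Write $\sigma_P^2=\sigma^2(Q^{-1})_{11}$ for the oracle variance. An estimator $\widetilde\beta$ with
\begin{equation}\label{eq:oracle}
\sup_{P\in\mathcal P(\F,\tau)}\ \sup_{x}\Big|P\big\{\sqrt{n_u}(\widetilde\beta-\beta)/\sigma_P\le x\big\}-\Phi(x)\Big|\to0
\end{equation}
exists if and only if $\Lambda_N/n_l\to0$. In that case the estimator of Theorem \ref{thm:rate} satisfies \eqref{eq:oracle}.
\end{theorem}

For $p=0$ and $\tau=0$ we have $\sigma_P^2=\sigma^2/E[f(V)^2]$, the variance in the EnsembleIV theorem.

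\begin{corollary}\label{cor}
Fix $(\F,\tau)$ satisfying Assumption IV. The limit \eqref{eq:oracle} is attainable along every sequence with $n_l\to\infty$ and $n_l/n_u\to0$ if and only if $\tau=0$ and $\F$ is finite-dimensional.
\end{corollary}

Table \ref{tab:ex} inserts standard shattering dimensions into \eqref{eq:kN}.

\begin{table}[h]
\centering
\caption{Labeling Thresholds When $\tau=0$}\label{tab:ex}
\begin{tabular}{l|c|c}
\hline
Class & Order of $\fat(\F,t)$ & Order of $k_N$\\
\hline
Nondecreasing functions of one score & $t^{-1}$ & $N^{1/3}$\\
H\"older ball of smoothness $a$ on $[0,1]^d$ & $t^{-d/a}$ & $N^{d/(2a+d)}$\\
$v\mapsto w'v$ with $w,v$ in the unit ball of $\mathbb R^d$ & $\min(d,t^{-2})$ & $\min(d,\sqrt N)$\\
Averages of classifiers of VC dimension $d$ & at most $d\,t^{-2}$ & at most $\sqrt{dN}$\\
\hline
\end{tabular}
\end{table}

\section{Benchmarking}\label{sec:bench}

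\subsection{Benchmarking with EnsembleIV}

Take $p=0$ and $\beta\ne0$. Let $X$ be uniform on $\{1/2,1\}$ and let $\varepsilon$ be an independent normal error. Consider two randomized learners $\widehat X^{(j)}=X+\eta(\zeta_0+\zeta_j)$, where the $\zeta$'s are independent random signs drawn for each record, $\eta=n_{tr}^{-\gamma/2}$, $0<\gamma<1$ and $n_t\asymp n_{tr}$. These learners meet the error conditions of \citet{burtch}, with their exponent $\nu$ equal to $\gamma$.

Write $e=\widehat X^{(1)}-X$ and instrument $\widehat X^{(1)}$ by $\widehat X^{(2)}-b\widehat X^{(1)}$. If $b$ converges in probability to a constant other than one, the IV error on $D_{unlabel}$ is
\[
\frac{-\beta\eta^2(1-2b)+O_p(n_u^{-1/2})}{(1-b)EX^2+o_p(1)} .
\]
Their Theorem 1 uses $b=0$, so its limit fails if $n_u/n_l^{2\gamma}\to\infty$. Their Corollary 2 uses $b=\widehat{\Cov}(\widehat X^{(2)},e)/\widehat{\Cov}(\widehat X^{(1)},e)$, computed on $D_{test}$. By the central limit theorem,
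\[
\widehat{\Cov}(\widehat X^{(1)},e)=2\eta^2(1+o_p(1)),\qquad
\frac{\sqrt{n_t}}{\eta}\widehat{\Cov}(\widehat X^{(1)}-2\widehat X^{(2)},e)\rightsquigarrow\mathcal N(0,2\Var X).
\]
Hence $\eta^2(1-2b)$ has exact order $n_l^{-(1+\gamma)/2}$, and that limit fails if $n_u/n_l^{1+\gamma}\to\infty$.

\subsection{Benchmarking with Label-Trained Predictions}

The simplest choice of $G$ is the least squares fit of $Y$ on $Z$ in the pool. It has $\Delta^2=O_p\{1/m+E(\widehat X-X)^2\}$. Theorem \ref{thm:clt}(b) then gives the oracle limit whenever $n_u=o(n_l^{1+\gamma})$, even for biased learners.

A flexible outcome learner can do polynomially better when labels are scarce. Let $\F$ be a Lipschitz ball on $[0,1]^2$, with $\tau=0$ and $n_l=N^{1/4}$. Least squares on the labeled data has error $N^{-1/8}$. A predictor trained on the labels alone has worst-case root mean squared error of order $n_l^{-1/2}$, so the simple fit guarantees error $N^{-1/4}$. Theorem \ref{thm:rate} gives $N^{-3/8}$ and shows that this is optimal.

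\section{Discussion}

One quantity, $\Lambda_N$, governs the value of labels in this problem. Below it, the best possible error falls as $n_l^{-1/2}$. Far above it, the missing labels cost nothing to first order. No fixed multiple of it is enough for the oracle variance.

Convexity cannot simply be dropped. Following an idea of \citet{blw}, consider the functions $\frac12+\frac14 1_A+\epsilon_A$ on the integers, where $A$ is finite and the $\epsilon_A\in(0,1/8)$ are distinct. This class shatters arbitrarily large sets at a fixed scale, yet one noiseless label reveals $f$.

Several questions remain. The lower bounds are worst-case over feature distributions, and a particular distribution can be easier. They do not cover models in which $X$ is known to be binary. Below the threshold we determine the rate but not its leading constant. Finally, the learner of Lemma \ref{lem:G} uses knowledge of $\F$ and is not computationally efficient. By Theorem \ref{thm:clt}, any practical learner with the same in-sample accuracy can replace it.

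\appendix
\section{Statistical Properties}\label{ap}

We treat arbitrary learners first, then construct optimal learners and least favorable distributions. The constants $c,C$ may change from line to line. They never depend on $\F$, $\tau$ or the sample sizes.

\subsection{Arbitrary Learners}

\begin{proof}[Proof of Lemma \ref{lem:id}]
Substitute $G=R'\theta+\delta$ and $Y-G=\varepsilon-\delta$ in \eqref{eq:est} to get the identity. Given the shuffled pool, the vectors $Z_i\delta_i$ are fixed and the positions of $D_{test}$ form a simple random sample. Its mean is unbiased for the pool mean, with total variance at most $\Pm|Z\delta|^2/n_t\le(p+1)\Delta^2/n_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
(a) Since $E|\widehat J-J|^2\le C/n_t$, we have $|\widehat J^{-1}|\le C$ outside an event of probability $C/n_t$. The braces in Lemma \ref{lem:id} have second moment at most $C(1/m+E\Delta^2/n_t)$. Apply Markov's inequality.

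(b) Here $\widehat J-Q\to_p0$, and Lemma \ref{lem:id} gives $\sqrt m(\Pt-\Pm)[Z\delta]\to_p0$. The vector $\sqrt m\,\Pm[(Z-R)\varepsilon]$ has mean zero and second moment $E[(\widehat X-X)^2\varepsilon^2]$. This tends to zero by Assumption II.

(c) Lemma \ref{lem:id} gives $\widehat\theta-\theta=O_p(\bar s)$ and
\[
\widehat\beta-\beta=A+B+o_p(\bar s),\qquad A=\Pm[\psi\varepsilon],\quad B=(\Pt-\Pm)[\psi\delta].
\]
It suffices to consider subsequences on which $\Var(A)/\bar s^2\to\varrho\in[0,1]$. Since $m\bar s^2$ is bounded below, Lindeberg's theorem gives $A/\bar s\rightsquigarrow\mathcal N(0,\varrho)$.

Given the pool, $A$ is fixed and the variance of $B/\bar s$ tends in probability to $1-\varrho$. If $\varrho=1$, then $B$ is negligible. Otherwise the centered values $z_i=\psi_i\delta_i-\Pm[\psi\delta]$ satisfy $\Pm z^4/\{n_t(\Pm z^2)^2\}\to_p0$. For $n_t\le m/2$, this Lyapunov condition makes the standardized mean of a simple random sample asymptotically normal \citep{hajek}. Conditioning in the characteristic function now gives $(A+B)/\bar s\rightsquigarrow\mathcal N(0,1)$.

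It remains to treat $\widehat s$. We have $\max_i|\widehat\psi_i-\psi_i|=O_p(n_t^{-1/2})$. The weak law for uniformly integrable arrays gives $\Pt[\widehat\psi^2\widehat\varepsilon^2]-E[\psi^2\varepsilon^2]\to_p0$. Moreover,
\[
\Pt(\widehat\psi\widehat\delta-\psi\delta)^2=O_p(\Delta^2/n_t+\bar s^2),\qquad
\Var_t(\psi\delta)-\Var_m(\psi\delta)=O_p\big\{(\Pm\delta^4/n_t)^{1/2}+\Delta^2/n_t\big\}.
\]
Both are $o_p(n_t\bar s^2)$, while $\Var_m(\psi\delta)=O_p(n_t\bar s^2)$. Hence $\widehat s^2-s^2=o_p(\bar s^2)$.
\end{proof}

\subsection{Optimal Learners}

On $\mathbb R^j$ write $\|x\|^2=j^{-1}\sum_ix_i^2$, and regard a subset of $\mathbb R^j$ as a function class on $j$ points. Let $K_S$ be the projection of $K$ on the coordinates $S$, with $\vol(K_\emptyset)=1$. We use three published results, stated for convex sets and with absolute constants.
\begin{enumerate}
\item[(F1)] If $K\subset[-1,1]^j$ and $0<t<1$, every $t$-separated subset of $K$ has at most $(2/t)^{C\fat(K,ct)}$ points \citep[Theorem 1]{mv}.
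\item[(F2)] Suppose a class $K$ has $\fat(K,4t)\le\frac12\fat(K,t)$ for all $t>0$. Then, for every finitely supported probability $\mu$, every subset that is $t$-separated in $L_2(\mu)$ has at most $e^{C\fat(K,ct)}$ points \citep[Theorem 1.3]{rv}.
\item[(F3)] A compact convex $K\subset\mathbb R^k$ has $\vol(K-K)\le4^k\vol(K)$. A compact convex $K\subset\mathbb R^{k+j}$ has $\vol_k(K_S)\vol_j\{x\in K:x_S=0\}\le\binom{k+j}{j}\vol(K)$ whenever $|S|=k$ \citep{rs57,rs58}.
\end{enumerate}
The next auxiliary bound lets us use (F2) without imposing its regularity condition on $\F$.

\begin{lemma}\label{lem:cover}
Let $K\subset\mathbb R^m$ be compact and convex with $\fat(K,t)\le v$, and let $H$ be a subspace of dimension at most $q$. For $r>0$ and $\eta\in(0,1]$, the set $\{y\in K-K+H:\|y\|\le r\}$ can be covered by $(3/\eta)^{C(v+q)}$ balls of radius $\eta r+Ct$.
\end{lemma}

\begin{proof}
Put $L=K-K$ and $u=C_0t$, with $C_0$ chosen below. Let $S$ maximize $\vol(L_S)/u^{|S|}$, and put $k=|S|$. Comparison with the empty set gives $\vol(L_S)\ge u^k$.

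\textit{Step 1: $k\le Cv$.} Assume $k\ge1$. For $A\subset S$, maximality and (F3) give
\[
\vol(K_A)u^{k-|A|}\le\vol(L_A)u^{k-|A|}\le\vol(L_S)\le4^k\vol(K_S).
\]
Let $I=[0,u]^S$. Adding the edges of the cube one at a time shows that
\[
\vol(K_S-I)=\sum_{A\subset S}\vol(K_A)u^{k-|A|}\le8^k\vol(K_S).
\]
The function $x\mapsto\vol(K_S\cap(x+I))$ is supported on $K_S-I$ and has integral $u^k\vol(K_S)>0$. It is therefore at least $(u/8)^k$ somewhere. Rescale that intersection to a subset of $[0,1]^k$ of volume at least $8^{-k}$. A ball of radius $1/80$ has volume at most $(\sqrt{2\pi e}/80)^k\le16^{-k}$, so this subset contains $2^k$ points that are $1/80$-separated. By (F1), $k\le C\fat(K,cu/80)$. Take $C_0=80/c$.

\textit{Step 2: the section $L^0=\{x\in L:x_S=0\}$.} Suppose $L^0_A$ contains a cube of side $z$, where $|A|=j\ge1$. Then $A$ is disjoint from $S$. By (F3) and maximality,
\[
z^j\le\binom{k+j}{j}\frac{\vol(L_{S\cup A})}{\vol(L_S)}\le\{e(1+k/j)u\}^j .
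\]
With $z_0=2eu$, it follows that $j\le kz_0/z$ whenever $z\ge z_0$. Thus $\fat(L^0,z)\le w(z)$, where $w(z)=\lfloor kz_0/z\rfloor$ for $z>z_0$ and $w(z)=\lfloor mz_0/z\rfloor$ for $z\le z_0$. Note that $w(4z)\le w(z)/4$.

The box $\prod_{j\ge1}[0,a_j]$ with $a_j=\max\{z:w(z)\ge j\}$ has fat-shattering dimension exactly $w$. Its product with $L^0$ has dimension between $w$ and $2w$, and so satisfies the hypothesis of (F2). Take $\mu$ uniform on the original $m$ coordinates. We conclude that $e^{Ck}$ balls of radius $Cu$ cover $L^0$.

\textit{Step 3: the remaining directions.} The set $\mathcal E=\{(x,h)\in L\times H:\|x+h\|\le r\}$ is compact, convex and symmetric. Its image under $\Pi(x,h)=(x_S,h)$ has dimension at most $k+q$. By volume comparison, $\Pi\mathcal E$ is covered by at most $(3/\eta)^{k+q}$ sets $\Pi(x^a,h^a)+\eta\Pi\mathcal E$ with $(x^a,h^a)\in\mathcal E$.

For each $(x,h)\in\mathcal E$ there are therefore an index $a$ and a point $(x',h')\in\mathcal E$ with $h=h^a+\eta h'$ and $x-x^a-\eta x'\in3L^0$. So $x+h$ is within $\eta r$ of $x^a+h^a+3L^0$. Steps 1 and 2 finish the proof.
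\end{proof}

\begin{lemma}\label{lem:G}
There are fitted values $G$, computed from $(Y_i,V_i,W_i)_{i\le m}$ alone, such that $E\Delta^2\le C(1+\Lambda_N)/N$ throughout $\mathcal P(\F,\tau)$.
\end{lemma}

\begin{proof}
We combine the tournament of \citet{birge} with the influence function of \citet{catoni}. Condition on $(V_i,W_i)_{i\le m}$. The mean vector $g$ of the outcomes belongs to the set $\mathcal G$ of vectors $(\beta f(V_i)+W_i'\pi)_{i\le m}$ with $f\in\F$ and $|\theta|_\infty\le2$. Its entries are bounded by $B=2(p+1)$.

Let $K$ be the closure of the restriction of $\F$ to the pool. By \eqref{eq:kN}, $\fat(K,2\sqrt{(k_N+1)/N})\le k_N$. Also $\mathcal G-\mathcal G\subset4(K-K)+H$, where $H$ is spanned by the controls and one element of $K$.

Put $\ell=k_N+p+1$ and $\rho=A\sqrt{\ell/m}$ for a large constant $A$. Choose a $\rho$-separated $\rho$-net of $\mathcal G$, greedily from a countable dense subset. Apply Lemma \ref{lem:cover} with $\eta=\rho/(8r)$. For large $A$ the covering balls have radius at most $\rho/4$. Hence at most $(24r/\rho)^{C\ell}$ net points lie within distance $r\ge\rho$ of a given one.

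Let $\phi(x)=\operatorname{sign}(x)\log(1+|x|+x^2/2)$, which is odd and satisfies $e^{\phi(x)}\le1+x+x^2/2$. Put $\Sigma=\sigma^2+4+4B^2$. For net points $a,b$, say that $b$ \textit{beats} $a$ if
\[
T(a,b)=\sum_i\phi\Big(\frac{(b_i-a_i)\{Y_i-(a_i+b_i)/2\}}{4\Sigma}\Big)\ge0 .
\]
Of any two points, at least one beats the other. Let $d(a)$ be the largest distance from $a$ to a point that beats it, and let $G$ minimize $d$. Then $\|G-a\|\le\max\{d(G),d(a)\}=d(a)$ for every $a$.

Fix $a$ with $\|a-g\|\le\rho$, and let $r=\|b-a\|\ge4\rho$. Since $E\{Y_i-(a_i+b_i)/2\}^2\le\Sigma$,
\[
P(b\text{ beats }a)\le Ee^{T(a,b)}\le\exp\Big\{\frac{m(r\rho-r^2/2)}{4\Sigma}+\frac{mr^2}{32\Sigma}\Big\}\le\exp\Big(-\frac{mr^2}{32\Sigma}\Big).
\]
For $j\ge2$ and large $A$, a union bound gives
\[
P\{2^j\rho\le d(a)<2^{j+1}\rho\}\le(48\cdot2^j)^{C\ell}\exp\{-4^jA^2\ell/(32\Sigma)\}\le e^{-4^j}.
\]
Therefore $E\|G-g\|^2\le C\rho^2$. Finally, $\delta_i=G_i-g_i-\beta(X_i-f(V_i))$, so $E\Delta^2\le C\rho^2+8\tau^2$. Now use $m\ge N/2$.
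\end{proof}

\begin{lemma}\label{lem:Z}
Let $\widehat f$ minimize the mean squared error on $D_{train}$ over $\F$ to within $1/n_{tr}$, and put $\widehat X=\widehat f(V)$. For every $\eta\in(0,1)$,
\[
E(\widehat X-f(V))^2\le C\eta+C\Big\{\frac{1+\fat(\F,c\eta)\log(2/\eta)}{n_{tr}}\Big\}^{1/2}.
\]
\end{lemma}

\begin{proof}
The left side is the expected excess risk. It is at most $1/n_{tr}$ plus twice the expected supremum over $\F$ of the absolute difference between training and population risk. Symmetrize, and replace $\F$ by an $\eta$-net on the training sample. The loss is bounded and $4$-Lipschitz, so the replacement costs $C\eta$. Bound the size of the net by (F1), and apply the maximal inequality for finitely many Rademacher sums.
\end{proof}

\subsection{Least Favorable Distributions}

Unlabeled records cannot distinguish a larger slope from a rescaled covariate. To exploit this, we first find a cube of functions that all satisfy the eigenvalue condition.

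\begin{lemma}\label{lem:cube}
Let Assumption IV hold and let $4\le k\le k_N$. Put $\ell=\lfloor k/4\rfloor$ and $t=(\omega/16)\sqrt{k/N}$. There are points $v_1,\dots,v_\ell$ and numbers $x_0,\dots,x_\ell$ with the following property. Each $\xi\in\prod_{j=1}^{\ell}[x_j-t,x_j+t]$ satisfies $|\xi_j-x_0|\ge\omega/2$ for all $j$, and equals $(f(v_j))_{j=1}^{\ell}$ for some $f\in\F$. If $p=0$, then $x_0=0$. If $p\ge1$, these $f$ can be chosen with $f(v_0)=x_0$ at a further fixed point $v_0$.
\end{lemma}

\begin{proof}
Start with $k$ points on which $\F$ contains a cube of side $\sqrt{k/N}$. If $p=0$, keep any $\ell$ of them.

Let $p\ge1$. For one choice of $v_0\in\{v_+,v_-\}$, at least $2\ell$ of the points satisfy $|f_0(v)-f_0(v_0)|\ge\omega$. Form two disjoint groups of $\ell$ such points. For vertices $a$ and $b$ of the two subcubes, choose $f_{ab}\in\F$ with these values. Arrange the numbers $f_{ab}(v_0)$ in a matrix. Each row and each column spans an interval, and every row interval meets every column interval.

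If two row intervals are disjoint, every column interval contains the gap between them. Otherwise the row intervals have a common point. By symmetry, assume the row intervals share a point $y$. Convex combinations within rows, and then across rows, realize the whole first subcube with value $y$ at $v_0$.

In both cases, replace each function $f$ so obtained by $(1-\omega/8)f_0+(\omega/8)f$. The cube now has half-side $t$. Since $\omega\le1$, the required separation is at least $(1-\omega/8)\omega-\omega/4\ge\omega/2$.
\end{proof}

We use two designs. In each, a record has a \textit{center} $x(V)$, and a \textit{cell} is a group of records that share one value of $X$.
\begin{itemize}
\item \textbf{Design A.} Take the objects of Lemma \ref{lem:cube}, with $x(v_j)=x_j$. If $p=0$, let $V$ be uniform on $v_1,\dots,v_\ell$. If $p\ge1$, mix this law equally with a point mass at $v_0$. Cell $j\ge1$ consists of the records with $V=v_j$. Records at $v_0$ have $X=x_0$ and belong to no cell. Let $\varpi$ be the probability that a given cell contains a labeled record.
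\item \textbf{Design B.} Take $0<t\le\tau/4$. Let $V$ be uniform on $\{v_+,v_-\}$, or constant if $p=0$. Put $x(V)=\frac34f_0(V)$, $x_0=0$ and $\varpi=0$. Each record is its own cell.
\end{itemize}
In both designs $t\le1/4$. The errors are independent $\mathcal N(0,\sigma^2)$. Controls other than the intercept are independent signs with coefficient zero. Put $\bar x=E\,x(V)$ if $p\ge1$ and $\bar x=0$ if $p=0$, and let $\mathsf v=E(x(V)-\bar x)^2$.

Draw independent $U_j$ with density $\cos^2(\pi u/2)$ on $[-1,1]$. For a cell with center $x_j$, put $\xi_j=x_j+tU_j/2$. Given $\lambda\in[0,1]$ and $0<h\le t/4$, set $b=\lambda h/(1+h)$ and define two laws of the data:
\[
\begin{array}{llll}
P_0: & \beta=1, & \pi_1=0, & X=\xi_j\text{ in cell }j;\\[2pt]
P_1: & \beta=1+h, & \pi_1=-h\{(1-\lambda)\bar x+\lambda x_0\}, & X=\xi_j-b(\xi_j-x_0)\text{ in cell }j.
\end{array}
\]
When $p=0$, the expression for $\pi_1$ vanishes, as it must.

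Both laws are mixtures of data distributions from $\mathcal P(\F,\tau)$. In Design A, the $U_j$ define a prior on $f$, and the cell values stay in the cube. In Design B, the $U_j$ are label noise with $|X-f(V)|\le t/2$, and $f$ is $f_0$ times a number in $[1/2,3/4]$. If $p=0$, then $Ef^2\ge\omega^2/4\ge\kappa$. If $p\ge1$, then $\Var f\ge\omega^2/16$. The second moment matrix of $(f,1)$ has determinant $\Var f$ and trace at most $2$, so its eigenvalues are at least $\kappa$.

Let $\mathsf A=\int\sqrt{dP_0\,dP_1}$ be the Hellinger affinity. Let $I_i=1$ if record $i$ belongs to a cell that contains a labeled record, and $I_i=0$ otherwise.

\begin{lemma}\label{lem:aff}
If $h\le ct$, then
\[
-\log\mathsf A\le\frac{Cn_l\lambda^2h^2}{t^2}+\frac{h^2}{8\sigma^2}\sum_{i=1}^NE\sup_{|x-x(V_i)|\le t}\big\{(1-\lambda)(x-\bar x)+\lambda I_i(x-x_0)\big\}^2 .
\]
\end{lemma}

\begin{proof}
Condition on all features and controls, which have the same law under $P_0$ and $P_1$. Reveal $U_j$ for each cell without a label. This can only lower the affinity. The cells and the records at $v_0$ are independent, so their affinities multiply. Two normal laws with variance $\sigma^2$ and mean difference $d$ have affinity $e^{-d^2/(8\sigma^2)}$.

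In a cell without a label, $U_j$ has the same law under both hypotheses. Given $U_j$, the outcome means differ by $h(1-\lambda)(\xi_j-\bar x)$. At $v_0$ they differ by $h(1-\lambda)(x_0-\bar x)$.

In a cell with a label, the common value $x$ of $X$ is observed. Given $x$, the outcome means differ by $hx+\pi_1=h\{(1-\lambda)(x-\bar x)+\lambda(x-x_0)\}$. After a common affine map, the two laws of $x$ are those of $U_j$ and $(1-b)U_j-2b(x_j-x_0)/t$. The square root of the density of $U_j$ is Lipschitz with compact support. The two root densities thus differ by at most $Cb/t$ and vanish outside $[-2,2]$. Their affinity is at least $1-Cb^2/t^2\ge e^{-2Cb^2/t^2}$.

At most $n_l$ cells have a label, and $b\le\lambda h$. Multiply these bounds and average over the features using Jensen's inequality.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\textit{Upper bound.} Take $n_{tr}=\lfloor n_l/2\rfloor$. Given $D_{train}$, we have $|J-Q_f|\le C\|\widehat f-f\|_{L_2(P)}$. Apply Lemma \ref{lem:Z} with a small constant $\eta$. By Markov's inequality and the condition on $n_l$, the smallest singular value of $J$ is at least $\kappa/2$ except with probability $\alpha/3$. Now apply Theorem \ref{thm:clt}(a) with $x=3/\alpha$, noting that $C/n_t\le\alpha/3$. By Lemma \ref{lem:G}, the squared error is at most $C\{1/N+(1+\Lambda_N)/(Nn_l)\}$ with probability at least $1-\alpha$.

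\textit{Lower bound.} Suppose two mixtures have slopes that differ by $h$ and affinity at least $0.9$. Their total variation distance is at most $\sqrt{1-0.81}<1/2$. Under one of them, any estimator errs by at least $h/2$ with probability above $1/4$. Hence $r_\alpha\ge h/2$.

First take $X=f_0(V)$, with $V$, the controls and the errors as in Design B. Set $\pi=0$ and compare the slopes $1$ and $1+c/\sqrt N$. This gives $r_\alpha\ge c/\sqrt N$.

Next take $\lambda=1$ in Lemma \ref{lem:aff}. The sum is at most $4\sum_iEI_i\le4(n_l+N\varpi)$. In Design A, $N\varpi\le Nn_l/\ell\le Cn_l/t^2$. So in both designs $-\log\mathsf A\le Cn_lh^2/t^2$, and the choice $h=ct/\sqrt{n_l}$ gives $r_\alpha\ge ct/\sqrt{n_l}$. Use Design A with $k=k_N$ if $k_N\ge4$, and Design B with $t=\tau/4$ if $\tau>0$. If $k_N<4$, the term $k_N/(Nn_l)$ is absorbed by $1/N$. The largest of the three bounds has the stated order.
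\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Throughout, $n_u/N\to1$ and $m/N\to1$.

\textit{Sufficiency.} Let $\Lambda_N/n_l\to0$ and take any sequence of distributions in the model. Then $\tau\to0$ and $k_N/N\to0$. For fixed $\eta$, \eqref{eq:kN} gives $\fat(\F,c\eta)\le k_N=o(n_l)$ eventually. By Lemma \ref{lem:Z}, $E(\widehat X-X)^2\to0$. By Lemma \ref{lem:G}, $mE\Delta^2/n_t\to0$. Theorem \ref{thm:clt}(b) therefore applies on sets of training samples whose probabilities tend to one. Lyapunov's theorem gives the normal limit. The sequence of distributions was arbitrary, so \eqref{eq:oracle} holds.

\textit{Necessity.} Suppose \eqref{eq:oracle} holds, but $\Lambda_N\ge2c_1n_l$ along a subsequence, with $c_1>0$. Along a further subsequence, either $k_N\ge c_1n_l$ or $N\tau^2\ge c_1n_l$. In the first case use Design A with $k=\min(k_N,n_l)$. In the second use Design B with $t=\frac14\sqrt{c_1n_l/N}$.

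In both cases $t^2\asymp n_l/N\to0$. Also $\varpi$ is bounded away from one, because in Design A we have $\varpi\le1-(1-1/\ell)^{n_l}$ and $\ell\asymp n_l$. Passing to a subsequence, let $\varpi\to\varpi_*<1$ and $\mathsf v\to\mathsf v_*>0$.

Take $h=N^{-1/2}=o(t)$ and fix $\lambda$. The first term in Lemma \ref{lem:aff} is $O(\lambda^2)$. The labeled records contribute $o(1)$ to the second. For an unlabeled record,
\[
E\big[I_i\,(x(V_i)-\bar x)(x(V_i)-x_0)\big]=\varpi\,E\big[(x(V)-\bar x)(x(V)-x_0)\big]=\varpi\mathsf v,
\]
since records at $v_0$ contribute zero. Expanding the square gives
\[
\limsup(-\log\mathsf A)\le\frac{\mathsf v_*}{8\sigma^2}\{1-2\lambda(1-\varpi_*)\}+C'\lambda^2,
\]
where $C'$ does not depend on $\lambda$. For a small fixed $\lambda>0$, it follows that
\begin{equation}\label{eq:strict}
\liminf\mathsf A>\exp\{-\mathsf v_*/(8\sigma^2)\}.
\end{equation}

On the other hand, $\sigma_P^2\to\sigma^2/\mathsf v_*$ uniformly over both mixtures, because $t\to0$. By \eqref{eq:oracle}, the statistic $T=\sqrt N(\widetilde\beta-1)$ tends to $\mathcal N(0,\sigma^2/\mathsf v_*)$ under $P_0$ and to $\mathcal N(1,\sigma^2/\mathsf v_*)$ under $P_1$. For any finite partition of the line into intervals $B_j$, the Cauchy--Schwarz inequality gives
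\[
\mathsf A\le\sum_j\{P_0(T\in B_j)P_1(T\in B_j)\}^{1/2}.
\]
Take limits and then refine the partition. The right side tends to the affinity of the two normal laws, which is $\exp\{-\mathsf v_*/(8\sigma^2)\}$. This contradicts \eqref{eq:strict}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A convex class has affine dimension at least $k$ exactly when its restriction to some $k$ points has nonempty interior. Hence $k_N$ increases to the dimension of $\F$. So $\Lambda_N$ is bounded if $\tau=0$ and $\F$ is finite-dimensional, and tends to infinity otherwise. In the first case $\Lambda_N/n_l\to0$ along every sequence. In the second it fails for $n_l=\lfloor\min(\Lambda_N,\sqrt N)\rfloor$. Apply Theorem \ref{thm:iff}.
\end{proof}

\end{document}
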